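\documentclass[review]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RO}{\operatorname{RO}}
\newcommand{\FU}{\operatorname{FU}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\UF}{\mathcal U}
\newcommand{\Fin}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\bv}[1]{[\![\,#1\,]\!]}
\newcommand{\FA}{\textup{(FA)}}
\newcommand{\GG}{\textup{(G)}}

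\begin{document}
\begin{frontmatter}

\title{\bfseries Compactness of the Order Sequential Topology on
Complete Boolean Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a complete Boolean algebra $B$, let $\tau_s$ be the topology determined by
order convergent sequences. We prove that every stable ordered-union
ultrafilter gives an atomless $\sigma$-centered algebra $B$ for which
$(B,\tau_s)$ is compact. Such algebras therefore exist under the Continuum
Hypothesis and under Martin's Axiom. The algebra of a free Suslin tree is
compact as well. On the other hand, starting from a supercompact cardinal, we
obtain a model in which $(B,\tau_s)$ is compact only when $B$ is the power set
of a countable set. Consequently, the question of Balcar, Jech and Paz\'ak
whether an atomless algebra can be compact in $\tau_s$ is independent of ZFC,
relative to a supercompact cardinal. For $\sigma$-centered algebras the
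independence needs no large cardinals.
\end{abstract}
\end{frontmatter}

\section{Introduction}

For a complete Boolean algebra $B$, the order sequential topology $\tau_s$ is
the finest topology in which a sequence tends to $b$ whenever its upper and
lower limits both equal $b$. Its topological properties encode the measure
theory and the forcing properties of $B$. Maharam \cite{Maharam1947} showed
that $\tau_s$ is metrizable exactly when $B$ carries a strictly positive
continuous submeasure. Balcar, G{\l}\'owczy\'nski and Jech \cite{BGJ1998}
proved that, under the countable chain condition (ccc), it is enough for
$\tau_s$ to be Hausdorff. Balcar, Jech and Paz\'ak \cite{BJP2005} then proved
that a ccc algebra is sequentially compact exactly when it adds no independent
real. They gave atomless examples under $V=L$, and in a model obtained from a
measurable cardinal.

Compactness itself was left open. The algebra $\Pow(\omega)$ is compact, since
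its sequential topology is that of the Cantor set. G{\l}\'owczy\'nski
\cite{Glowczynski2005} showed that power sets of countable sets are the only
compact Hausdorff examples. Balcar, Jech and Paz\'ak
\cite[Section~4, Remark~(iii)]{BJP2005} asked whether there is an
\emph{atomless} algebra $B$ such that $(B,\tau_s)$ is compact. Star\'y
\cite{Stary2014} returned to the question and obtained partial results for the
algebras of Suslin trees.

We settle this question by showing that both answers are consistent.

\begin{maintheorem}
The following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.8em]
\item If there is a stable ordered-union ultrafilter, then some atomless
$\sigma$-centered complete Boolean algebra is compact in $\tau_s$.
\item If $T$ is a free Suslin tree, then its regular open algebra $\RO(T)$ is
compact in $\tau_s$.
\item If there is a supercompact cardinal, then in some forcing extension a
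complete Boolean algebra is compact in $\tau_s$ if and only if it is isomorphic
to the power set of a countable set.
\end{enumerate}
\end{maintheorem}

By (1), the answer is positive under the Continuum Hypothesis (CH) and under
Martin's Axiom (MA). By (3), it is consistently negative. Since compact algebras
are ccc and add no independent reals, the P-ideal dichotomy is already known to
exclude weakly distributive examples \cite{BJP2005,Velickovic2005}. It cannot
exclude all examples, because (1) applies under the Proper Forcing Axiom. The
work in (3) therefore concerns algebras that add an unbounded real.

\section{Preliminaries}

Our references for Boolean algebras and forcing are \cite{BJ1995,Jech2003}. A
natural number $k$ is identified with $\{0,\dots,k-1\}$. For
$s,t\subseteq\omega$, we write $s<t$ if every element of $s$ is smaller than
every element of $t$. Boolean algebras satisfy $0\neq1$, the symbol $\sd$
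denotes symmetric difference, and $\bv{\varphi}$ is the Boolean value of
$\varphi$. An algebra is \emph{$\sigma$-centered} if its nonzero elements are
covered by countably many proper filters.

\begin{definition}
Let $B$ be a complete Boolean algebra.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.8em]
\item A sequence $(b_n)$ \emph{converges} to $b$ if
\[
 \limsup_n\,(b_n\sd b):=\bigwedge_m\bigvee_{n\geq m}(b_n\sd b)=0.
\]
\item A set $F\subseteq B$ is \emph{closed} if it contains the limit of each of
its convergent sequences. These are the closed sets of $\tau_s$.
\item $B$ is \emph{compact} if every open cover of $(B,\tau_s)$ has a finite
subcover. No separation axiom is included.
\item $B$ is \emph{sequentially compact} if every sequence in $B$ has a
convergent subsequence.
\item $B$ is \emph{weakly distributive} if it forces that every function in
$\omega^\omega$ is dominated by a function from the ground model.
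\end{enumerate}
\end{definition}

Limits are unique, and subsequences of a convergent sequence have the same
limit. The sequence $(\bv{\varphi(n)})_n$ converges to $b$ exactly when $b$
forces $\varphi(n)$ for almost all $n$ and $\neg b$ forces $\neg\varphi(n)$ for
almost all $n$. Here ``almost all'' means all but finitely many. Both the ccc
and sequential compactness pass from $B$ to the algebras
$B_{\leq u}=\{b:b\leq u\}$, where $u\neq0$.

An \emph{independent real} is a subset of $\omega$ such that neither it nor its
complement contains an infinite set from the ground model. A \emph{Maharam
algebra} is a complete Boolean algebra with a strictly positive continuous
submeasure.

An ideal $\mathcal I$ of countable subsets of a set $Z$, containing the finite
sets, is a \emph{P-ideal} if any countably many of its members are contained,
modulo finite sets, in a single member. The \emph{P-ideal dichotomy} (PID)
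states that every such ideal satisfies one of the following:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.8em]
\item some uncountable subset of $Z$ has all its countable subsets in
$\mathcal I$;
\item $Z$ is a countable union of sets that have no infinite subset in
$\mathcal I$.
\end{enumerate}

\begin{remark}\label{rem:facts}
We rely on the following published results.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.8em]
\item A ccc complete Boolean algebra is sequentially compact if and only if it
adds no independent real \cite[Section~4]{BJP2005}. Every atomless Maharam
algebra adds an independent real; see \cite{BJP2005,Velickovic2005}.
\item Under PID, every weakly distributive ccc complete Boolean algebra is a
Maharam algebra \cite{BJP2005,Velickovic2005}.
\item If a P-ideal fails (b), then some proper poset that adds no reals forces
(a) for it \cite{Todorcevic2000}.
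\item A countable support iteration of proper $\omega^\omega$-bounding posets
is proper and $\omega^\omega$-bounding. This theorem is due to Shelah; see
\cite[Chapter~6]{BJ1995}.
\item A function in $\omega^\omega$ is an \emph{eventually different real} if
it agrees only finitely often with each function from the ground model. Adding
one is equivalent to making the ground model reals meager. A countable support
iteration of proper posets, of limit length, adds no such real if none of its
proper initial segments does \cite{Raghavan2009}.
\end{enumerate}
\end{remark}

The next lemma is noted in \cite[Section~4]{BJP2005}. We include a short proof.

\begin{lemma}\label{lem:basic}
Every compact complete Boolean algebra is ccc and sequentially compact.
\end{lemma}

\begin{proof}
Suppose that $(a_\alpha)_{\alpha<\omega_1}$ are nonzero and pairwise disjoint,
and put $c_\alpha=\bigvee_{\beta<\alpha}a_\beta$. Every sequence of countable
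ordinals has a nondecreasing subsequence $(\alpha_n)$, and then
$(c_{\alpha_n})$ converges to $c_{\sup_n\alpha_n}$. Hence the sets
$\{c_\alpha:\gamma\leq\alpha<\omega_1\}$ are closed. They form a decreasing
chain of nonempty sets with empty intersection, so $B$ is not compact.

Suppose next that $(b_n)$ has no convergent subsequence, and let
$F_m=\{b_n:n\geq m\}$. A convergent sequence in $F_m$ must take some value
infinitely often, since otherwise it would share a subsequence with $(b_n)$.
Thus $F_m$ is closed. No value occurs infinitely often in $(b_n)$, so
$\bigcap_mF_m=\emptyset$. Again $B$ is not compact.
\end{proof}

\section{Union ultrafilters, Suslin trees, and compact algebras}

In this section we construct the two kinds of atomless compact algebras.

\subsection{The algebra of a stable ordered-union ultrafilter}

Let $S$ be the set of finite subsets of $\omega$, and let
$\Fin=S\setminus\{\emptyset\}$. A \emph{block sequence} is a sequence
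$X=(x_i)_{i\in\omega}$ in $\Fin$ with $x_i<x_{i+1}$. We write $\FU(X)$ for the
set of nonempty finite unions of its blocks, and $X/k$ for the sequence of
those blocks whose minimum is at least $k$.

\begin{definition}[\cite{Blass1987}]
An ultrafilter $\UF$ on $\Fin$ is an \emph{ordered-union ultrafilter} if it has
a base of sets of the form $\FU(X)$. It is \emph{stable} if, for every countable
family $\mathcal H\subseteq\UF$, there is a block sequence $X$ with
$\FU(X)\in\UF$ such that each $H\in\mathcal H$ contains $\FU(X/k)$ for some $k$.
\end{definition}

Stable ordered-union ultrafilters exist under CH and under MA
\cite{Blass1987,BlassHindman1987}, and more generally whenever
$\operatorname{cov}(\mathcal M)=\mathfrak c$ \cite{Eisworth2002}. Fix such an
ultrafilter $\UF$. For each $k$, the set $\{t\in\Fin:\min t\geq k\}$ belongs to
$\UF$, because its complement contains no set $\FU(X)$.

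We identify a set $A\subseteq S$ with its characteristic function. Define
\[
 A^*=\bigl\{s\in S:\{t\in\Fin:s\cup t\in A\}\in\UF\bigr\},
 \qquad
 B_\UF=\{A\subseteq S:A^*=A\}.
\]
The operation $A\mapsto A^*$ is familiar from the theory of idempotent
ultrafilters. Since $\UF$ is an ultrafilter, it is a Boolean endomorphism of
$\Pow(S)$. Hence $B_\UF$ is a subalgebra of $\Pow(S)$. It is a presentation of
the algebra of Matet forcing relative to $\UF$, studied in \cite{Eisworth2002},
but we shall not need this identification.

\begin{lemma}\label{lem:star}
For all $A\subseteq S$ and $s\in S$,
\[
 \{t\in\Fin:A(s\cup t)=A^*(s\cup t)=A^*(s)\}\in\UF.
\]
In particular, $A^{**}=A^*$.
\end{lemma}

\begin{proof}
Choose $X$ with $\FU(X)\in\UF$ such that $A(s\cup t)=A^*(s)$ for all
$t\in\FU(X)$. If $t,t'\in\FU(X)$, then $t\cup t'\in\FU(X)$, so
$A(s\cup t\cup t')=A^*(s)$. Letting $t'$ vary gives $A^*(s\cup t)=A^*(s)$.
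Letting $t$ vary then gives $A^{**}(s)=A^*(s)$.
\end{proof}

\begin{lemma}\label{lem:algebra}
The algebra $B_\UF$ is complete, atomless and $\sigma$-centered. Its joins are
given by $\bigvee\mathcal A=(\bigcup\mathcal A)^*$.
\end{lemma}

\begin{proof}
Let $\mathcal A\subseteq B_\UF$. The set $(\bigcup\mathcal A)^*$ lies in $B_\UF$
by Lemma~\ref{lem:star}, and it contains $A^*=A$ for every $A\in\mathcal A$. If
$C\in B_\UF$ contains $\bigcup\mathcal A$, then $C=C^*$ contains
$(\bigcup\mathcal A)^*$. This proves the formula for joins.

The countably many filters $\{A\in B_\UF:s\in A\}$, for $s\in S$, cover the
nonzero elements. So $B_\UF$ is $\sigma$-centered.

For each $k$, the set $D_k=\{s\in S:k\in s\}$ belongs to $B_\UF$, since
$\{t:k\notin t\}\in\UF$. Given $s\in A\in B_\UF$, choose $t\in\Fin$ with $s<t$
and $s\cup t\in A$, and let $k\in t$. Then $s\in A\setminus D_k$ and
$s\cup t\in A\cap D_k$. Thus $A$ is not an atom.
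\end{proof}

The following lemma uses a parity argument of a kind that is standard for union
ultrafilters; compare \cite{Blass1987,BlassHindman1987}.

\begin{lemma}\label{lem:gaps}
For every sequence $k_0<k_1<\cdots$ in $\omega$, there is an infinite set
$N\subseteq\omega$ such that
\[
 \{t\in\Fin:t\cap[k_j,k_{j+1})=\emptyset\text{ for all }j\in N\}\in\UF.
\]
\end{lemma}

\begin{proof}
For $t\in\Fin$ with $\min t\geq k_0$, let $\pi(t)$ be the set of those $j$ for
which $t$ meets $[k_j,k_{j+1})$. Let $\rho(t)$ be the number of maximal runs of
consecutive integers in $\pi(t)$. If $t<t'$, then
\[
 \rho(t\cup t')=
 \begin{cases}
  \rho(t)+\rho(t'),&\min\pi(t')\geq\max\pi(t)+2,\\
  \rho(t)+\rho(t')-1,&\text{otherwise}.
 \end{cases}
\]
Choose $X=(x_i)$ with $\min x_0\geq k_0$ and $\FU(X)\in\UF$ such that $\rho$ has
constant parity on $\FU(X)$. The first case applies to $x_0$ and $x_i$ for large
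$i$, so this parity is even. It follows that the second case never applies to
$x_i$ and $x_{i+1}$. Hence a whole interval $[k_j,k_{j+1})$ lies between any two
consecutive blocks of $X$. Let $N$ be the set of indices of these intervals.
\end{proof}

A pointwise limit of members of $B_\UF$ need not belong to $B_\UF$. The next
theorem shows that it nevertheless determines an order limit. Interleaving a
block sequence with a sparse set of intervals, as we do here, is also the method
of Eisworth's work on the preservation of P-points \cite{Eisworth2002}.

\begin{theorem}\label{thm:subsequence}
Let $(A_n)$ be a sequence in $B_\UF$ that converges pointwise to a set
$A\subseteq S$. Then a subsequence of $(A_n)$ converges to $A^*$ in $B_\UF$.
\end{theorem}

\begin{proof}
For $s\in S$ and $n\in\omega$, put
\begin{align*}
 H_{s,n}&=\{t\in\Fin:A_n(s\cup t)=A_n(s)\},\\
 K_s&=\{t\in\Fin:A(s\cup t)=A^*(s\cup t)=A^*(s)\}.
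\end{align*}
These sets belong to $\UF$, by the equality $A_n=A_n^*$ and by
Lemma~\ref{lem:star}. Stability gives a block sequence $X$ with $\FU(X)\in\UF$
and numbers $\varphi(s,n)$ and $\psi(s)$ such that
\[
 \FU(X/\varphi(s,n))\subseteq H_{s,n},
 \qquad
 \FU(X/\psi(s))\subseteq K_s.
\]

Choose $k_0,n_0,k_1,n_1,\dots$ in this order, so that $(k_j)$ and $(n_j)$ are
strictly increasing, each $k_j$ is the minimum of a block of $X$, and
\begin{equation}\label{eq:choice}
 A_{n_j}(u)=A(u)\quad\text{and}\quad k_{j+1}\geq\varphi(u,n_j)
 \qquad\text{for all }u\subseteq k_j.
\end{equation}
This is possible because $k_j$ has only finitely many subsets. Let $N$ be given
by Lemma~\ref{lem:gaps}. We claim that $(A_{n_j})_{j\in N}$ converges to $A^*$.
Put
\[
 R_i=\bigcup\{A_{n_j}\sd A^*:j\in N,\ j\geq i\},
 \qquad
 L=\bigwedge_iR_i^*.
\]
By Lemma~\ref{lem:algebra}, the claim says that $L=\emptyset$.

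Let $s\in S$ satisfy $A(s)=A^*(s)$, and choose $i$ with $s\subseteq k_i$. Let
$H$ be the set of those $t\in\FU(X/\psi(s))$ that miss $[k_j,k_{j+1})$ for all
$j\in N$. Then $H\in\UF$. Fix $t\in H$ and $j\in N$ with $j\geq i$, and write
$t_0=t\cap k_j$ and $t_1=t\setminus k_j$. Since $k_j$ is the minimum of a block,
\[
 t_0\in\FU(X/\psi(s))\cup\{\emptyset\},
 \qquad
 t_1\in\FU(X/k_{j+1})\cup\{\emptyset\}.
\]
Apply \eqref{eq:choice} to $u=s\cup t_0$. It shows that $t_1$ is empty or lies
in $H_{u,n_j}$, and therefore
\[
 A_{n_j}(s\cup t)=A_{n_j}(s\cup t_0)=A(s\cup t_0)=A^*(s)=A^*(s\cup t).
\]
The third equality holds because $t_0\in K_s$, or by the choice of $s$ when
$t_0=\emptyset$. The fourth holds because $t\in K_s$.

Thus $s\cup t\notin R_i$ for every $t\in H$. Hence $s\notin R_i^*$, and so
$s\notin L$. We have shown that $L\subseteq A\sd A^*$. It follows that
\[
 L=L^*\subseteq(A\sd A^*)^*=A^*\sd A^{**}=\emptyset. \qedhere
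\]
\end{proof}

\begin{theorem}\label{thm:matet}
The algebra $B_\UF$ is compact.
\end{theorem}

\begin{proof}
Let $\mathcal F$ be a family of $\tau_s$-closed sets with the finite
intersection property. The closures of its members in the compact metrizable
space $2^S$ have a common point $A$. Each $F\in\mathcal F$ contains a sequence
that converges pointwise to $A$. By Theorem~\ref{thm:subsequence}, a subsequence
converges to $A^*$ in $B_\UF$, so $A^*\in F$. Therefore
$A^*\in\bigcap\mathcal F$.
\end{proof}

\subsection{Free Suslin trees}

We take Suslin trees to be normal. Thus every node splits and has extensions on
all higher levels, and a node on a limit level is determined by its
predecessors. Let $t_1,\dots,t_n$ be distinct nodes on one level of a Suslin
tree $T$. Their \emph{derived tree} consists of the tuples $(s_1,\dots,s_n)$ of
nodes on a common level such that $s_i$ extends $t_i$, ordered coordinatewise.
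The tree $T$ is \emph{free}, or \emph{full}, if all its derived trees are Suslin.
Jensen constructed such trees from $\diamondsuit$; see
\cite[Section~6]{Todorcevic1984}.

We regard $T$, with the reverse order, as a dense subset of $\RO(T)$. This
algebra is atomless, and it is weakly distributive because it adds no reals.

The \emph{interval topology} of a complete lattice has the sets $\{x:x\geq a\}$
and $\{x:x\leq a\}$ as a subbase for its closed sets. It is always compact
\cite{Frink1942}.

\begin{theorem}\label{thm:suslin}
If $T$ is a free Suslin tree, then $\tau_s$ is the interval topology of
$\RO(T)$. In particular, $\RO(T)$ is compact.
\end{theorem}

\begin{proof}
In a Suslin tree, a dense set that is closed under extension contains all nodes
from some level on. Indeed, it contains a maximal antichain, which is countable.

The subbasic closed sets of the interval topology are $\tau_s$-closed.
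Conversely, let $F$ be $\tau_s$-closed, and let $b$ lie in its closure for the
interval topology. We show that $b\in F$. Call a finite tuple of nodes
\emph{good} if, for some $x\in F$, all its entries are disjoint from $x\sd b$.
Extensions of good tuples are good.

On all sufficiently high levels, every node lies below $b$ or below $\neg b$.
For such a node $s$, the set $\{x:s\leq x\sd b\}$ equals $\{x:x\leq\neg s\}$ or
$\{x:x\geq s\}$, and it does not contain $b$. Hence, given such nodes
$s_1,\dots,s_n$, there is $x\in F$ with $s_i\not\leq x\sd b$ for every $i$.
Extending each $s_i$ to a node disjoint from $x\sd b$, all on a common level, we
obtain a good tuple. So the good tuples are dense in every derived tree. By
freeness, each derived tree has a level from which on all its tuples are good.

The levels of $T$ are countable. We can therefore choose a limit ordinal
$\delta<\omega_1$ that exceeds this level for every derived tree whose root lies
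below level $\delta$. Finitely many distinct nodes on level $\delta$ have
distinct predecessors on some lower level, so they form a good tuple.

Enumerate level $\delta$ as $\{t_k:k\in\omega\}$, and choose $x_n\in F$ such that
$x_n\sd b$ is disjoint from $t_0,\dots,t_n$. Then $\limsup_n(x_n\sd b)$ is
disjoint from every $t_k$. Since $\bigvee_kt_k=1$, the sequence $(x_n)$ converges
to $b$. Thus $b\in F$.
\end{proof}

\section{A model in which every compact algebra is atomic}

We first obtain a model of two set-theoretic principles. We then show that
these principles exclude sequentially compact ccc algebras that add an unbounded
real.

\subsection{Guesses and a forcing axiom}

\begin{definition}
A \emph{guess} is a pair $(h,J)$, where $h\in\omega^\omega$ and
$J=(J_m)_{m\in\omega}$ is a partition of $\omega$ into nonempty finite intervals
$J_0<J_1<\cdots$. It \emph{catches} $g\in\omega^\omega$ if every $J_m$ contains
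some $k$ with $g(k)=h(k)$. A poset is \emph{catching} if it forces that every
function in $\omega^\omega$ is caught by a guess from the ground model.
\end{definition}

Through a fixed bijection, we apply these terms to functions with values in any
countably infinite set. The two principles are the following.
\begin{itemize}[leftmargin=3.5em]
\item[\GG] There is a family of $\aleph_1$ guesses such that every function in
$\omega^\omega$ is caught by one of them.
\item[\FA] For every proper catching poset and any $\aleph_1$ dense subsets of
it, there is a filter meeting all of them.
\end{itemize}

\begin{lemma}\label{lem:iteration}
A poset is catching if and only if it is $\omega^\omega$-bounding and adds no
eventually different real. A countable support iteration of proper catching
posets is proper and catching.
\end{lemma}

\begin{proof}
If $(h,J)$ catches $g$, then $g$ and $h$ agree infinitely often. If $g$ is also
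increasing, then $g(n)\leq\max h[J_n]$ for all $n$. This proves one direction of
the first assertion. For the other, take a ground model function $h$ that agrees
with $g$ infinitely often. A ground model bound for the function
$n\mapsto\min\{k\geq n:g(k)=h(k)\}$ then yields a suitable partition $J$.

For the second assertion, use induction on the length of the iteration. By
Remark~\ref{rem:facts}(4) and~(5), we need only check that no eventually
different real appears at a successor step. Let $V\subseteq V_1\subseteq V_2$ be
successive extensions by catching posets. A function $g\in V_2$ is caught by
some guess $(h_1,J')\in V_1$. By the bounding property, there is an interval
partition $J\in V$ each of whose intervals contains an interval of $J'$. The
function $m\mapsto h_1\res J_m$ belongs to $V_1$, so it agrees infinitely often
with some $H\in V$. We may assume that $H(m)\in\omega^{J_m}$ for all $m$. Then
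$\bigcup_mH(m)$ belongs to $V$ and agrees with $g$ infinitely often.
\end{proof}

\begin{proposition}\label{prop:model}
If there is a supercompact cardinal, then \FA{} and \GG{} hold together in some
forcing extension. Moreover, \FA{} implies \textup{PID}.
\end{proposition}

\begin{proof}
We use Baumgartner's iteration for the Proper Forcing Axiom
\cite[Chapter~31]{Jech2003}, restricted to catching posets. Let $\kappa$ be
supercompact. After a small forcing, we may assume CH. Let $\ell$ be a Laver
function for $\kappa$, and let $P_\kappa$ be the following countable support
iteration. At stage $\alpha$ we force with $\ell(\alpha)$ if this is a
$P_\alpha$-name for a proper catching poset, and trivially otherwise. Let $G$ be
$P_\kappa$-generic.

By Lemma~\ref{lem:iteration}, $P_\kappa$ is proper and catching. Hence the
$\aleph_1$ guesses of $V$ witness \GG{} in $V[G]$.

In $V[G]$, let $Q$ be proper and catching, and let $D_\xi$, for $\xi<\omega_1$,
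be dense in $Q$. Choose a name $\dot Q$ that is forced to have these two
properties. Choose an elementary embedding $j\colon V\to M$ with critical point
$\kappa$ and $j(\ell)(\kappa)=\dot Q$, where $M$ is closed under
$\lambda$-sequences for a sufficiently large $\lambda<j(\kappa)$. By this
closure, $\dot Q$ names a proper catching poset in $M$ too. It is therefore the
iterand of $j(P_\kappa)$ at stage $\kappa$. As in Baumgartner's proof, $j$ lifts
to an embedding $V[G]\to M[G][H][K]$, where $H$ is $Q$-generic and $K$ is generic
for the rest of $j(P_\kappa)$. The set $j[H]$ belongs to $M[G][H][K]$ and
generates a filter meeting every $j(D_\xi)$. By elementarity, $V[G]$ contains a
filter meeting every $D_\xi$. So \FA{} holds in $V[G]$.

Now assume \FA, and let $\mathcal I$ be a P-ideal on $Z$ that fails (b). The
poset of Remark~\ref{rem:facts}(3) is proper and adds no reals. It is thus
catching, and it adds no countable sequences of ground model elements. Take a
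name $\dot e$ for an injection $\omega_1\to Z$ with
$\dot e[\alpha]\in\mathcal I$ for all $\alpha<\omega_1$. A filter that decides
every $\dot e\res\alpha$ gives such an injection in the ground model. Its range
witnesses (a).
\end{proof}

\subsection{A Silver forcing with permutations}

Let $\mu$ be the fair coin measure on $2^\omega$. Let $G_k$ be the symmetric
group of the set $2^k$ of binary strings of length $k$. It acts on $2^\omega$ by
replacing the initial segment of length $k$ and keeping all later bits. In this
way
\[
 G_0\subseteq G_1\subseteq G_2\subseteq\cdots
\]
are finite groups of measure preserving bijections of $2^\omega$.

Let $\PP$ consist of the partial functions $p$ on $\omega$ such that
$p(k)\in G_k$ for all $k\in\operatorname{dom}p$ and
$\omega\setminus\operatorname{dom}p$ is infinite. The elements of the latter set
are the \emph{free coordinates} of $p$. We put $q\leq p$ if $q\supseteq p$.

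\begin{lemma}\label{lem:silver}
The poset $\PP$ is proper and catching.
\end{lemma}

\begin{proof}
This is the usual fusion argument for Silver forcing. Write $q\leq_np$ if
$q\leq p$ and the two conditions have the same first $n$ free coordinates. If
$p_{n+1}\leq_np_n$ for all $n$, then $\bigcup_np_n$ is a condition, and it is
$\leq_np_n$ for every $n$.

Given $p$ and $n$, let $\Sigma(p,n)$ be the finite set of assignments of values
to the first $n$ free coordinates of $p$. Suppose that a dense open set
$D_\sigma$ is given for each $\sigma\in\Sigma(p,n)$. Treat the assignments in
turn: adjoin $\sigma$, extend into $D_\sigma$, and remove $\sigma$ again. This
gives $q\leq_np$ with $q\cup\sigma\in D_\sigma$ for all $\sigma$. The conditions
$q\cup\sigma$ form a finite maximal antichain below $q$.

For properness, let $p$ belong to a countable elementary submodel $M$ of a large
$H(\theta)$. Starting from $p_0=p$, perform the above step inside $M$, using the
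$n$th dense open set of $M$ at stage $n$. The union of the resulting sequence is
$M$-generic.

Finally, let $\dot g$ name a function in $\omega^\omega$, and let $p_0$ be any
condition. At stage $n$, let $J_n$ be the next interval of length
$|\Sigma(p_n,n)|$, and index its points as $k_\sigma$ for
$\sigma\in\Sigma(p_n,n)$. Choose $p_{n+1}\leq_np_n$ such that
$p_{n+1}\cup\sigma$ decides $\dot g(k_\sigma)$ for each $\sigma$, and let
$h(k_\sigma)$ be the value decided. Then $\bigcup_np_n$ forces that $(h,J)$
catches $\dot g$.
\end{proof}

Let $\mathbf 0\in2^\omega$ be the zero sequence. For $g\in\prod_kG_k$, define
$f_g\colon\omega\to2^\omega$ by
\[
 f_g(y)=g(0)\,g(1)\cdots g(y)\,(\mathbf 0).
\]
Products denote composition, so the rightmost factor acts first.

For the rest of this subsection, $B$ is a sequentially compact ccc complete
Boolean algebra, and $\dot Y$ is an \emph{unbounded name}. By this we mean that
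$B$ forces $\dot Y$ to be an infinite subset of $\omega$ whose increasing
enumeration is not eventually dominated by any ground model function.

\begin{lemma}\label{lem:avoid}
For all finite intervals $I_0<I_1<\cdots$, there is an infinite set
$N\subseteq\omega$ such that $B$ forces $\dot Y\cap\bigcup_{j\in N}I_j$ to be
finite.
\end{lemma}

\begin{proof}
Choose $N=\{j_0<j_1<\cdots\}$ such that the values
$\bv{\dot Y\cap I_j\neq\emptyset}$, for $j\in N$, converge to some $b$. Then $b$
forces that $\dot Y$ meets $I_{j_i}$ for almost all $i$. So it forces that, for
almost all $k$, the $k$th element of $\dot Y$ is at most $\max I_{j_{2k}}$. Since
$\dot Y$ is unbounded, $b=0$.
\end{proof}

\begin{definition}
A \emph{null test} is a sequence $C=(C_m,a_m,e_m)_{m\in\omega}$ such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.8em]
\item $a_m<e_m$ are natural numbers, and $a_m\to\infty$;
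\item $C_m\subseteq2^\omega$ depends only on the first $e_m$ bits, and
$\mu(C_m)\to0$.
\end{enumerate}
For $g\in\prod_kG_k$, let $z(g,C)\in B$ be the Boolean value of the following
statement: for all consecutive elements $y'<y$ of $\dot Y$ and all $m$,
\[
 y'<a_m\ \text{ and }\ e_m\leq y
 \quad\Longrightarrow\quad f_g(y)\in C_m.
\]
\end{definition}

The next theorem is the main step. Its proof borrows an idea from the theorem of
Chodounsk\'y and Guzm\'an that Silver forcing destroys P-points \cite{CG2019}.
A free coordinate affects all later values, and this is used to confine a set to
disjoint ground model sets under different extensions of one condition. The
adjustments are hidden in negligible intervals. Here we need uncountably many
such extensions, and the symmetric groups provide them.

\begin{theorem}\label{thm:density}
For every null test $C$ and every $p\in\PP$, there is $q\leq p$ such that
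$z(g,C)=0$ for all $g\in\prod_kG_k$ that extend $q$.
\end{theorem}

\begin{proof}
Let $\bar p\in\prod_kG_k$ extend $p$ by the identity at every free coordinate.
We choose free coordinates $r_0<t_0<r_1<t_1<\cdots$ of $p$ and numbers $m_j$
recursively. Given $r_j$, choose first $m_j$ and then $t_j$ so that
\begin{equation}\label{eq:parameters}
 a_{m_j}\geq j,\qquad
 |G_{r_j}|\,\mu(C_{m_j})\leq2^{-j},\qquad
 t_j\geq e_{m_j}.
\end{equation}
Put
\[
 w_j=\bar p(r_j+1)\cdots\bar p(t_j-1),
 \qquad
 \Gamma_j=\bigcup_{\gamma\in G_{r_j}}(\gamma w_j)^{-1}(C_{m_j}),
\]
where an empty product is the identity. The set $\Gamma_j$ depends only on the
first $t_j$ bits, and $\mu(\Gamma_j)\leq2^{-j}$. Since $G_{t_j}$ permutes the
strings of length $t_j$ arbitrarily, there are $\pi_\sigma\in G_{t_j}$, for
$\sigma\in2^j$, such that
\begin{equation}\label{eq:disjoint}
 \text{the sets }\pi_\sigma^{-1}(\Gamma_j),\ \sigma\in2^j,
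 \text{ are pairwise disjoint.}
\end{equation}

Apply Lemma~\ref{lem:avoid} to the intervals $I_j=[r_j,t_j]$ to obtain $N$, and
put
\[
 W=\{y:y>t_{\min N}\}\setminus\bigcup_{j\in N}I_j.
\]
Then $B$ forces $\dot Y\setminus W$ to be finite. For $y\in W$, let $j(y)$ be the
largest $j\in N$ with $t_j<y$, and let
\[
 v_y=\bar p(t_{j(y)}+1)\cdots\bar p(y)\,(\mathbf 0).
\]
The map $y\mapsto j(y)$ is finite-to-one. Also, the interval $(t_{j(y)},y]$
misses $I_j$ for every $j\in N$.

For $x\in2^\omega$, define $q_x\leq p$ as follows. Its free coordinates are the
$r_j$ with $j\in N$. For $j\in N$, it takes the value $\pi_{x\res j}$ at $t_j$.
Elsewhere it agrees with $\bar p$. Put
\[
 E_x=\{y\in W:\pi_{x\res j(y)}(v_y)\in\Gamma_{j(y)}\}.
\]
By \eqref{eq:disjoint}, every $y\in E_x\cap E_{x'}$ satisfies
$x\res j(y)=x'\res j(y)$. Hence $E_x\cap E_{x'}$ is finite whenever $x\neq x'$.

Suppose that $g\supseteq q_x$ and $y\in W$, and write $j=j(y)$. Then
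\[
 f_g(y)=\gamma\,w_j\,\pi_{x\res j}(v_y),
 \qquad\text{where }\gamma=g(0)\cdots g(r_j)\in G_{r_j}.
\]
By the definition of $\Gamma_j$, it follows that
\begin{equation}\label{eq:trap}
 f_g(y)\in C_{m_{j(y)}}\quad\Longrightarrow\quad y\in E_x.
\end{equation}

Let $\dot L$ name the set of those $y\in\dot Y\cap W$ that have an immediate
predecessor $y'$ in $\dot Y$ with $y'<j(y)$. We claim that $B$ forces $\dot L$ to
be infinite. Consider the nondecreasing ground model function
\[
 H(n)=\max\bigl(\{n\}\cup\{y\in W:j(y)\leq n\}\bigr).
\]
Suppose that $L$ is finite in some generic extension, and let $(y_k)$ enumerate
$Y$ increasingly. For almost all $k$ we have $y_{k+1}\in W\setminus L$, and so
$y_{k+1}\leq H(y_k)$. Therefore $y_k\leq H^k(k)$ for almost all $k$, where $H^k$
is the $k$th iterate of $H$. This contradicts unboundedness and proves the claim.

It follows that the elements
\[
 d_x=\bv{\dot L\subseteq E_x},\qquad x\in2^\omega,
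\]
are pairwise disjoint. Since $B$ is ccc, $d_x=0$ for some $x$.

Let $g\supseteq q_x$ for this $x$. If $y\in L$ has immediate predecessor $y'$,
then \eqref{eq:parameters} gives $y'<a_{m_{j(y)}}$ and $e_{m_{j(y)}}\leq y$.
Thus $z(g,C)$ forces $f_g(y)\in C_{m_{j(y)}}$ for all $y\in\dot L$. By
\eqref{eq:trap}, we obtain $z(g,C)\leq d_x=0$. So $q=q_x$ is as required.
\end{proof}

\subsection{The independence theorem}

\begin{theorem}\label{thm:bounding}
Assume \FA{} and \GG. Then every sequentially compact ccc complete Boolean
algebra is weakly distributive.
\end{theorem}

\begin{proof}
Let $B$ be a counterexample. Replacing $B$ by some $B_{\leq u}$, we may assume
that there is an unbounded name $\dot Y$.

Fix a family of $\aleph_1$ guesses as in \GG, for functions whose values are
finite subsets of $\omega$. Each guess $(h,J)$ determines a null test as follows.
Put $u_k=h(k)$ if $h(k)$ consists of exactly $k+1$ numbers, all at least $k$.
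Otherwise put $u_k=\{k,\dots,2k\}$. Let
\begin{gather*}
 a_m=\min J_m,\qquad e_m=1+\max\bigcup_{k\in J_m}u_k,\\
 C_m=\{\zeta\in2^\omega:\zeta\text{ is constant on }u_k
        \text{ for some }k\in J_m\}.
\end{gather*}
Then $\mu(C_m)\leq\sum_{k\in J_m}2^{-k}\leq2^{1-a_m}$, so this is a null test.

Apply \FA{} to $\PP$, using Lemma~\ref{lem:silver} and the $\aleph_1$ dense sets
given by Theorem~\ref{thm:density}. Extend the union of the resulting filter to
some $g\in\prod_kG_k$. Then $z(g,C)=0$ for each of our null tests $C$.

Now consider the sequence
\[
 b_n=\bv{f_g\bigl(\min(\dot Y\setminus n)\bigr)(n)=1},\qquad n\in\omega.
\]
It has a convergent subsequence. If the limit is nonzero, then some tail of this
subsequence has a nonzero meet. If the limit is zero, the same holds for the
complements. In either case there are $c\neq0$, an infinite set
$A\subseteq\omega$ and $i\in\{0,1\}$ such that
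\begin{equation}\label{eq:constant}
 c\Vdash f_g\bigl(\min(\dot Y\setminus n)\bigr)(n)=i
 \qquad\text{for all }n\in A.
\end{equation}

Take a guess $(h,J)$ from our family that catches the function sending $k$ to the
set of the first $k+1$ elements of $A\setminus k$. Let $C$ be its null test. We
show that $c\leq z(g,C)$.

Work in a generic extension below $c$. Let $y'<y$ be consecutive elements of $Y$
with $y'<a_m$ and $e_m\leq y$. There is $k\in J_m$ with $u_k\subseteq A$. Every
$n\in u_k$ satisfies
\[
 y'<a_m\leq k\leq n<e_m\leq y,
\]
so $\min(Y\setminus n)=y$. By \eqref{eq:constant}, $f_g(y)$ is constant on $u_k$,
and hence $f_g(y)\in C_m$.

Thus $0\neq c\leq z(g,C)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Assume \FA{} and \GG. For a complete Boolean algebra $B$, the following are
equivalent:
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.8em]
\item $B$ is compact;
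\item $B$ is ccc and sequentially compact;
\item $B\cong\Pow(I)$ for some countable set $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): This is Lemma~\ref{lem:basic}.

(2) $\Rightarrow$ (3): Suppose that $B$ is not atomic, and choose $u\neq0$ such
that $B_{\leq u}$ is atomless. This algebra is ccc and sequentially compact, so
it is weakly distributive by Theorem~\ref{thm:bounding}. By
Proposition~\ref{prop:model}, PID holds. Hence $B_{\leq u}$ is a Maharam algebra
by Remark~\ref{rem:facts}(2), which contradicts Remark~\ref{rem:facts}(1). So $B$
is the power set of its set of atoms, and this set is countable by the ccc.

(3) $\Rightarrow$ (1): Convergence in $\Pow(I)$ is pointwise convergence. For
countable $I$, the topology $\tau_s$ is therefore the compact metrizable product
topology of $2^I$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) follows from Lemma~\ref{lem:algebra} and Theorem~\ref{thm:matet}. Part
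(2) is Theorem~\ref{thm:suslin}. Part (3) follows from
Proposition~\ref{prop:model} and Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The supercompact cardinal is used only in Proposition~\ref{prop:model}. We have
not determined whether it can be removed from part (3) of the Main Theorem. For
$\sigma$-centered algebras it can be avoided by using known results, as the
following corollary shows.
\end{remark}

\begin{corollary}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.8em]
\item If \textup{ZFC} is consistent with a supercompact cardinal, then the
existence of an atomless compact complete Boolean algebra is independent of
\textup{ZFC}.
\item If \textup{ZFC} is consistent, then the existence of an atomless compact
$\sigma$-centered complete Boolean algebra is independent of \textup{ZFC}.
\end{enumerate}
\end{corollary}

\begin{proof}
Under CH, the algebra $B_\UF$ is an example for both statements. Together with
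part (3) of the Main Theorem, this proves (1).

For (2), Shelah \cite{Shelah1998} showed that it is consistent, relative to ZFC,
that there is no nowhere dense ultrafilter. B{\l}aszczyk and Shelah \cite{BS2001}
showed that every atomless $\sigma$-centered complete Boolean algebra $B$ then
has a countable atomless regular subalgebra. Such a subalgebra is freely
generated by a sequence $(b_n)$. Any infinitely many of the $b_n$ have meet $0$
and join $1$ in the subalgebra, and hence in $B$. So $(b_n)$ has no convergent
subsequence, and $B$ is not compact by Lemma~\ref{lem:basic}.
\end{proof}

\end{document}
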